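# A barrier proof of Fong's theorem on the collapsing Kähler–Ricci flow of $\mathbb P^1$-bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fong proved that a Calabi-symmetric Kähler–Ricci flow which collapses the fibres of $\mathbb P(\mathcal O\oplus L)$ converges to the Kähler–Einstein base, is of Type I, and has singularity model $\mathbb C^n\times\mathbb P^1$. We give a short direct proof. In the moment coordinate the flow is the one-dimensional logarithmic diffusion equation with a bounded source. Two explicit barriers and one integration show that the metric agrees with an explicit model up to a factor $1+O(T-t)$. All three conclusions follow from this estimate and standard interior regularity.

## 1. Introduction

### 1.1 The theorem

Let $(\Sigma^n,\omega_\Sigma)$ be a compact connected Kähler manifold with $\operatorname{Ric}(\omega_\Sigma)=\nu\omega_\Sigma$. Let $(L,h)$ be a Hermitian holomorphic line bundle with curvature $-\lambda\omega_\Sigma$, where $\lambda>0$. Let $\pi:M=\mathbb P(\mathcal O_\Sigma\oplus L)\to\Sigma$ be the projection.

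Away from the zero and infinity sections, put $\rho=\log|\cdot|_h^2$. In local base and fibre coordinates $(z,\xi)$,
$$\rho=\log|\xi|^2+\log H(z),\qquad i\partial\bar\partial\rho=\eta:=\lambda\pi^*\omega_\Sigma .$$
For a function $f(\rho)$, write
$$\Omega[f]=f\,\eta+f_\rho\, i\partial\rho\wedge\bar\partial\rho .$$
By Calabi's criterion [C, HS], $\Omega[f]$ extends to a Kähler metric on $M$ exactly when $f_\rho>0$ and
$$f=a+e^{\rho}F_0(e^{\rho})=b-e^{-\rho}F_\infty(e^{-\rho}), \tag{1}$$
where $0<a<b$ and $F_0,F_\infty$ are smooth and positive on $[0,\infty)$. Such an $f$ is a *momentum profile* with end values $a,b$.

Let $\omega_{FS}=i\,d\xi\wedge d\bar\xi/(1+|\xi|^2)^2$, so that $\operatorname{Ric}(\omega_{FS})=2\omega_{FS}$. The *shrinking cylinder* is the ancient $\kappa$-solution
$$\omega_{\rm cyl}(s)=\omega_{\mathbb C^n}-2s\,\omega_{FS},\qquad s<0,$$
on $\mathbb C^n\times\mathbb P^1$. We use the norm $|{\rm Rm}|^2=\sum|R_{j\bar kl\bar m}|^2$ in a unitary frame, so $\omega_{\rm cyl}(-1)$ has $|{\rm Rm}|=1$.

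**Theorem.** *Let $\omega(t)$ be the maximal solution of $\partial_t\omega=-\operatorname{Ric}(\omega)$ with $\omega(0)=\Omega[f_0]$, where $f_0$ is a momentum profile with end values $a_0,b_0$. Assume that*
$$\nu\le\lambda,\qquad\text{or}\qquad \nu>\lambda\ \text{ and }\ (\nu-\lambda)b_0<(\nu+\lambda)a_0. \tag{2}$$
*Put $T=(b_0-a_0)/2$ and $a_T=a_0+(1-\nu/\lambda)T$. Then the flow exists exactly on $[0,T)$, and the following hold.*

**(a)** *As $t\to T$, $(M,\omega(t))$ converges to $(\Sigma,\lambda a_T\omega_\Sigma)$ in the Gromov–Hausdorff sense. The distance is $O(\sqrt{T-t})$.*

**(b)** *The singularity is of Type I. In fact $(T-t)|{\rm Rm}|\to1$ uniformly on $M$.*

**(c)** *Let $x_j\in M$ and $t_j\to T$ be arbitrary, and put $K_j=|{\rm Rm}|(x_j,t_j)$. Then the flows $(M,K_j\,\omega(t_j+s/K_j),x_j)$ converge smoothly in the pointed Cheeger–Gromov sense to $(\mathbb C^n\times\mathbb P^1,\omega_{\rm cyl}(s-1))$, $s<1$.*

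This contains all three main results of [F], where (c) is obtained at curvature maxima, after passing to a subsequence and to the universal cover.

We have adjusted two normalizations of [F]. For $\rho=\log|\cdot|_h^2$, smoothness requires $e^{\pm\rho}$ in (1) rather than $e^{\pm2\rho}$. The factor $\lambda a_T$ in (a) is the one given by the limiting Kähler class.

Since $2\lambda a_T=(\nu+\lambda)a_0-(\nu-\lambda)b_0$, and $a_T\ge a_0$ when $\nu\le\lambda$, hypothesis (2) says precisely that $a_T>0$.

### 1.2 Previous work

Song and Weinkove [SW] proved (a) for Hirzebruch surfaces and their analogues over $\mathbb P^n$. Fong [F] extended this to Kähler–Einstein bases and determined the singularity type and model. He takes a blow-up limit using Hamilton's compactness theorem and Perelman's non-collapsing theorem, and splits it by de Rham's theorem. He then applies Hamilton's classifications of ancient and eternal solutions to the two-dimensional factor. A Type II singularity would produce a cigar, contradicting non-collapsing.

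The simplest later proof of the Type I bound that I know is that of Fong and Tran [FT1]. It obtains the splitting from O'Neill's tensors and allows products of Kähler–Einstein manifolds as bases. It still uses a blow-up limit, Hamilton's classification and Perelman's theorem.

Symmetric flows with higher-dimensional fibres are treated by Jian, Song and Tian [JST], by Fong and Tran [FT2], and by Xiao [X]. The first uses Ricci vertices, and the second uses rigidity theorems for eternal solutions and steady solitons.

Without symmetry, Song, Székelyhidi and Weinkove [SSW] studied the Gromov–Hausdorff collapse. The Type I bound and the cylindrical model were proved by Xu and Zhang [XZ] for ruled surfaces. Jian and Song [JS1] proved them for $\mathbb P^1$-bundles over projective manifolds, using Bamler's compactness and structure theory; see [JS2] for other fibres. These results cover more general flows, and we do not reprove them.

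### 1.3 What is new

The contribution is the proof, which reduces the whole theorem to one estimate. Put
$$\sigma(\rho)=\frac{e^\rho}{(1+e^\rho)^2},\qquad \beta=\sigma(\rho)\,i\partial\rho\wedge\bar\partial\rho,\qquad \hat\omega(t)=a_T\,\eta+2(T-t)\beta .$$
In local coordinates,
$$\beta=\frac{H\,i\,\vartheta\wedge\bar\vartheta}{(1+H|\xi|^2)^2},\qquad \vartheta=d\xi+\xi\,\partial\log H. \tag{3}$$
The same formula holds with $(\xi,H)$ replaced by $(1/\xi,1/H)$. Thus $\hat\omega(t)$ is a smooth Hermitian metric on $M$. It makes $\pi$ a Riemannian submersion onto $(\Sigma,\lambda a_T\omega_\Sigma)$, with round fibres $(\mathbb P^1,2(T-t)\omega_{FS})$.

**Main estimate.** *After $h$ is multiplied by a suitable positive constant, the inequalities*
$$e^{-C(T-t)}\,\hat\omega(t)\le\omega(t)\le e^{C(T-t)}\,\hat\omega(t) \tag{4}$$
*hold on $M$ for as long as the flow exists.*

Multiplying $h$ by a constant only translates $\rho$. Here and below, $C$ denotes constants depending only on the initial data. I have not found (4) in the literature. Its order $T-t$ is optimal, because the coefficient $f$ of $\eta$ ranges over an interval of length $2(T-t)$.

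The proof needs no formula for the full curvature tensor and no analysis of Type II singularities. It uses no non-collapsing theorem, Cheeger–Gromov compactness theorem, splitting theorem or classification theorem. Besides Calabi's criterion, we use short-time existence and uniqueness, continuation of the flow under bounded curvature [H], and the following standard local fact.

**Interior estimate** ([ShW, Corollary 1.2]). *Let $B_r\subset\mathbb C^d$ be a ball of radius $r<1$. Suppose that a smooth Kähler–Ricci flow satisfies $\Lambda^{-1}\omega_{\mathbb C^d}\le\omega\le\Lambda\,\omega_{\mathbb C^d}$ on $\overline{B_r}\times[0,\delta]$. Then its $k$-th spatial derivatives are bounded on $B_{r/2}\times[\delta/2,\delta]$ by a constant depending only on $k,d,r,\delta,\Lambda$.*

This rests on the local form of Calabi's third-order estimate, which [ShW] proves by the maximum principle. It says nothing about singularities. The work lies in verifying its hypothesis at the collapsing scale, which is what (4) does.

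Three ideas are borrowed. The moment coordinate is classical [HS]. Comparing metrics on a sphere at equal enclosed area is the idea of the isoperimetric comparison of Andrews and Bryan [AB]. Stretching the base coordinates before applying local estimates is familiar from infinite-time collapsing [TZ].

## 2. The flow in the moment coordinate

Let $[0,T_*)$ be the maximal interval of existence, and write $\tau=T-t$.

### 2.1 The standard reduction

We have $i\partial\bar\partial u(\rho)=\Omega[u_\rho]$ and
$$\Omega[f]^{n+1}=(n+1)f^nf_\rho\,\eta^n\wedge \frac{i\,d\xi\wedge d\bar\xi}{|\xi|^2}.$$
Therefore
$$\operatorname{Ric}(\Omega[f])=\Omega[\mathcal Rf],\qquad \mathcal Rf:=\nu/\lambda-\big(\log(f^nf_\rho)\big)_\rho .$$

We recall why the flow keeps the form $\Omega[f]$. Put $f=f_0-t\,\mathcal Rf_0+u_\rho$ and consider
$$u_t=\log\frac{f^nf_\rho}{f_0^nf_{0,\rho}},\qquad u|_{t=0}=0 .$$
Regard $u$ as a rotation-invariant function on $\mathbb P^1$. There $\partial_\rho$ is a smooth vector field, and $u_{\rho\rho}/f_{0,\rho}$ is the Laplacian of $u$ for the initial fibre metric. So this is a strictly parabolic equation on $\mathbb P^1$ with smooth rotation-invariant coefficients. Its short-time solution is unique, hence invariant, and defines a smooth function on $M$.

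Then $f_t=-\mathcal Rf$, so $\omega(t)=\Omega[f]$ by uniqueness of the flow. Having this form is a closed condition, so we can restart the argument, and the form persists on $[0,T_*)$. Thus (1) holds with data smooth in $t$, and
$$f_t=(\log f_\rho)_\rho+\frac{nf_\rho}{f}-\frac\nu\lambda. \tag{5}$$

Letting $\rho\to\mp\infty$ in (5) gives $a'=1-\nu/\lambda$ and $b'=-1-\nu/\lambda$. Hence $b-a=2\tau$, so $T_*\le T$. Since $a<f<b$,
$$f\ge \underline a:=\min(a_0,a_T)>0,\qquad |\log(f/a_T)|\le C\tau. \tag{6}$$

### 2.2 Exchanging the variables

Put $y=f-(a+b)/2$. At each time, $\rho\mapsto y$ is a diffeomorphism from $\mathbb R$ onto $(-\tau,\tau)$. Equation (5) becomes
$$y_t=(\log y_\rho)_\rho+ny_\rho/f .$$

Now take $(y,t)$ as the independent variables, and put $v=\rho_y=1/f_\rho$. The chain rule $\rho_t=-y_t/y_\rho$ gives
$$\rho_t=(\log v)_y-\frac nf. \tag{7}$$
Differentiating in $y$ and using $f_y=1$, we obtain
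$$N(v):=v_t-(\log v)_{yy}=\frac n{f^2}. \tag{8}$$

The shrinking round sphere corresponds to
$$\psi=\log\frac{\tau+y}{\tau-y},\qquad \psi_y=\frac1p,\qquad p=\frac{\tau^2-y^2}{2\tau}=2\tau\,\sigma(\psi).$$
Direct differentiation gives
$$\psi_t=\Big(\log\frac1p\Big)_y,\qquad N(1/p)=0,\qquad (1/p)_t>0,\qquad p_{yy}=-\frac1\tau. \tag{9}$$

We measure the deviation from the round sphere by
$$\chi=\rho-\psi,\qquad q=pv=1+p\chi_y .$$
The function $\chi$ is smooth on $D=\{|y|\le\tau,\ 0\le t<T_*\}$, including the sides $y=\pm\tau$. Indeed, (1) gives $\tau+y=e^\rho F_0(e^\rho,t)$. By the implicit function theorem, $e^\rho$ is a smooth function of $(y,t)$ near $y=-\tau$. Hence so is $\chi=\log(\tau-y)-\log F_0(e^\rho,t)$. The other side is symmetric. Consequently
$$q\ \text{ is smooth and positive on } D,\qquad q=1\ \text{ on } y=\pm\tau. \tag{10}$$

## 3. Proof of the main estimate

### Step 1. Two barriers

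We claim that, for some constant $A$,
$$e^{-Ap}\le q\le 1+A(1+t)p\qquad\text{on }D. \tag{11}$$
At $t=0$ we have $|q-1|\le Cp$ and $\min q>0$, so also $|\log q|\le Cp$. We can therefore choose $A>n/\underline a^2$ such that (11) holds at $t=0$. By (6) and (8),
$$0<N(v)<A. \tag{12}$$

For $|y|<\tau$, the claim says that $V^-\le v\le V^+$, where
$$V^+=\frac1p+A(1+t),\qquad V^-=\frac{e^{-Ap}}p .$$

For the upper barrier, (9) gives $V^+_t>0$ and
$$N(V^+)=A-\big(\log(1+A(1+t)p)\big)_{yy}\ge A,$$
because the logarithm of a positive concave function is concave.

For the lower barrier,
$$V^-_t=(1+Ap)e^{-Ap}\,(1/p)_t,\qquad (\log V^-)_{yy}=\Big(\log\frac1p\Big)_{yy}+\frac A\tau .$$
Since $0<(1+Ap)e^{-Ap}\le1$, (9) gives $V^-_t>0$ and $N(V^-)\le-A/\tau<0$.

By (10), both ratios $v/V^\pm$ extend continuously to $D$ and equal $1$ on its sides. Suppose that $v/V^+$ takes a value $\theta>1$. It first does so at a positive time and at a point with $|y|<\tau$. At that point,
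$$v_t\ge\theta V^+_t\ge V^+_t,\qquad (\log v)_{yy}\le(\log V^+)_{yy}.$$
Hence $N(v)\ge N(V^+)\ge A$, contradicting (12).

Likewise, at a point where $v/V^-$ first takes a value $\theta<1$,
$$v_t\le\theta V^-_t\le V^-_t,\qquad (\log v)_{yy}\ge(\log V^-)_{yy}.$$
Hence $N(v)\le N(V^-)<0$, again contradicting (12). This proves (11).

Since $\chi_y=(q-1)/p$, $e^{-Ap}\ge1-Ap$ and $p\le\tau/2$, it follows that
$$|\chi_y|\le C,\qquad|\log q|\le C\tau. \tag{13}$$

### Step 2. The mean of $\chi$ converges

By (7) and (9), $\chi_t=(\log q)_y-n/f$. The first term integrates to zero over $[-\tau,\tau]$, by (10). So the mean
$$m(t)=\frac12\int_{-1}^1\chi(\tau\zeta,t)\,d\zeta$$
satisfies
$$m'(t)=-\frac12\int_{-1}^1\Big(\frac nf+\zeta\chi_y\Big)(\tau\zeta,t)\,d\zeta .$$
This is bounded, by (6) and (13). Hence $m$ has a limit $m_*$ as $t\to T_*$, and $|m-m_*|\le C\tau$. By (13), also $|\chi-m|\le C\tau$.

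Replace $h$ by $e^{-m_*}h$. This subtracts $m_*$ from $\rho$ and $\chi$, and leaves $y$, $v$ and $q$ unchanged. We then have
$$|\chi|\le C\tau. \tag{14}$$

### Step 3. Comparing the metrics

We have $f_\rho=p/q=2\tau\,\sigma(\rho-\chi)/q$. Since $|(\log\sigma)'|\le1$, (13) and (14) give
$$\Big|\log\frac{f_\rho}{2\tau\,\sigma(\rho)}\Big|\le|\chi|+|\log q|\le C\tau .$$
Both $\omega(t)$ and $\hat\omega(t)$ are combinations of the nonnegative forms $\eta$ and $i\partial\rho\wedge\bar\partial\rho$. The coefficients of the first are compared in (6), and those of the second have just been compared. So (4) holds away from the two sections, and by continuity on all of $M$. ∎

## 4. Proof of the theorem

**The existence time.** Suppose that $T_*<T$. By (4), $\omega(t)$ is uniformly equivalent to a fixed metric on $[0,T_*)$. The interior estimate, applied in finitely many charts, then bounds the curvature up to $T_*$. So the flow extends, a contradiction. Hence $T_*=T$.

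**Proof of (a).** Let $d_t$, $\hat d_t$ and $d_\Sigma$ be the distances of $\omega(t)$, $\hat\omega(t)$ and $\lambda a_T\omega_\Sigma$. For $\hat\omega(t)$, the map $\pi$ is a Riemannian submersion whose fibres have diameter at most $C\sqrt\tau$. Projecting paths, and lifting them horizontally, gives
$$d_\Sigma(\pi x,\pi x')\le\hat d_t(x,x')\le d_\Sigma(\pi x,\pi x')+C\sqrt\tau .$$
By (4), $|d_t-\hat d_t|\le C\tau$. So the surjection $\pi$ distorts $d_t$ by at most $C\sqrt\tau$, which proves (a).

**All rescalings converge to the cylinder.** Let $x_j\in M$ and positive numbers $\varepsilon_j\to0$ be arbitrary. Choose holomorphic coordinates $z\in B_r$ centred at $\pi(x_j)$, and a holomorphic frame of $L$, such that
$$\lambda a_T\omega_\Sigma=\omega_{\mathbb C^n}+O(|z|),\qquad H=1+O(|z|),\qquad |\partial\log H|\le C .$$
These are obtained from a fixed finite atlas by affine changes of coordinates and constant rescalings of frames. So $r$ and the constants can be taken independent of $j$.

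In this trivialization, define holomorphic embeddings
$$\Phi_j:B_{r/\sqrt{\varepsilon_j}}\times\mathbb P^1\to M,\qquad \Phi_j(w,\xi)=(\sqrt{\varepsilon_j}\,w,\xi).$$
For bounded $w$ we have $\Phi_j^*H\to1$ and $\Phi_j^*\partial\log H\to0$ uniformly. Using (3) in both charts of $\mathbb P^1$, we get
$$\varepsilon_j^{-1}\Phi_j^*(a_T\eta)\to\omega_{\mathbb C^n},\qquad \Phi_j^*\beta\to\omega_{FS}$$
locally uniformly on $\mathbb C^n\times\mathbb P^1$. By (4),
$$\omega_j(s):=\varepsilon_j^{-1}\Phi_j^*\,\omega(T+\varepsilon_js)\longrightarrow\omega_{\rm cyl}(s) \tag{15}$$
locally uniformly on $\mathbb C^n\times\mathbb P^1\times(-\infty,0)$.

Rotations of $\mathbb P^1$ are holomorphic isometries of $\omega_{\rm cyl}$. Precomposing each $\Phi_j$ with one, we keep (15) and arrange that $\Phi_j(0,0)=x_j$.

Each $\omega_j$ is a Kähler–Ricci flow. By (15), on each compact set the $\omega_j$ are uniformly equivalent to a fixed metric for large $j$. The interior estimate therefore bounds all their spatial derivatives locally, uniformly in $j$. The flow equation then bounds the time derivatives. By the Arzelà–Ascoli theorem, (15) holds in $C^\infty_{\rm loc}$. No subsequence is needed, because the limit is already known.

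**Proof of (b).** Given any $x_j\in M$ and $t_j\to T$, take $\varepsilon_j=T-t_j$. Evaluating the curvature in (15) at the point $(0,0)$ and time $s=-1$ gives
$$(T-t_j)\,|{\rm Rm}|(x_j,t_j)\to1 .$$
The sequences were arbitrary, so $(T-t)|{\rm Rm}|\to1$ uniformly on $M$. In particular, $\sup_{M\times[0,T)}(T-t)|{\rm Rm}|<\infty$.

**Proof of (c).** By (b), $K_j(T-t_j)\to1$. Taking $\varepsilon_j=1/K_j$ in (15), we obtain
$$\Phi_j^*\big(K_j\,\omega(t_j+s/K_j)\big)=\omega_j\big(s-K_j(T-t_j)\big)\longrightarrow\omega_{\rm cyl}(s-1)$$
smoothly on compact subsets of $\mathbb C^n\times\mathbb P^1\times(-\infty,1)$. The domains of the $\Phi_j$ exhaust $\mathbb C^n\times\mathbb P^1$, and $\Phi_j(0,0)=x_j$. This is the asserted pointed Cheeger–Gromov convergence. ∎
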